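\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\pl}{\partial}
\newcommand{\sg}{\sigma}
\newcommand{\ld}{\lambda}

\begin{document}

\begin{center}
{\large\bf On the Equivalence of a Single Schwarzian PDE\\ with the KdV Hierarchy}
\vspace{.5cm}

Claude. Autonomous unpublished manuscript
\end{center}
\vspace{.6cm}

\centerline{\bf Abstract}
\vspace{.2cm}

The Schwarzian PDE of Nijhoff, Hone and Joshi is a fourth-order equation in two variables, with two parameters, whose expansion yields the Schwarzian KdV hierarchy. We prove that for {\it any fixed} nonzero values of the parameters this one equation is equivalent to the hierarchy. Restriction to a two-dimensional surface in the space of times is a bijection from the formal solutions of the hierarchy onto the regular power series solutions of the PDE. The convergent series correspond precisely to the solutions of Segal--Wilson type. The PDE implies every differential equation obeyed by the restrictions if and only if neither parameter is an integer. Finally, we show that all its solutions, and not only those given by Painlev\'e VI, have poles as their only non-characteristic singularities.

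\section{Introduction}

The subject of this note is the equation for a function $z(s,t)$ that Nijhoff, Hone and Joshi \cite{NHJ} named the Schwarzian PDE (SPDE). In the variables $\tau=1/t$, $\sg=1/s$ it reads
\begin{equation}\label{eq:SPDE}
2\Delta_{\sg\tau}+\Bigl(z_\sg\,\frac{\Delta^2-K}{\rho}\Bigr)_{\!\tau}
+\Bigl(z_\tau\,\frac{\Delta^2+K}{\rho}\Bigr)_{\!\sg}=0\ ,
\end{equation}
where $n,m$ are complex parameters and
\[
\rho=\tau-\sg\ ,\qquad \Delta=\frac{\rho\,z_{\sg\tau}}{z_\sg z_\tau}\ ,\qquad
K=\frac{m^2}{z_\sg^2}-\frac{n^2}{z_\tau^2}\ .
\]
This is the Euler--Lagrange equation of the Lagrangian of \cite{NHJ}, which in these variables is
\[
\mathcal L=\frac{\rho}{2}\,\frac{z_{\sg\tau}^2}{z_\sg z_\tau}
+\frac1{2\rho}\Bigl(n^2\frac{z_\sg}{z_\tau}+m^2\frac{z_\tau}{z_\sg}\Bigr)\ .
\]
If we put $\tau=p^2$, $\sg=q^2$, then (\ref{eq:SPDE}) holds with $\pl_p,\pl_q$ in place of $\pl_\tau,\pl_\sg$, and with $\Delta=\rho z_{pq}/(z_pz_q)$ and $K=4m^2q^2/z_q^2-4n^2p^2/z_p^2$.

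The Schwarzian KdV (SKdV) hierarchy for a function $Z$ of $x=x_1,x_2,\dots$ is $Z_{x_j}=R_{j-1}Z_x$. Here $R(p)=\sum_j R_jp^{2j}=1+Sp^2+(S_{xx}+\frac32S^2)p^4+\cdots$ is determined by\footnote{In the arXiv version of \cite{NHJ} the term $S_{xx}$ of $R_2$ carries a factor 2, which appears to be a misprint.}
\begin{equation}\label{eq:R}
R^2=1+p^2\bigl(2RR_{xx}-R_x^2+2SR^2\bigr)\ ,\qquad
S=\frac{Z_{xxx}}{Z_x}-\frac32\,\frac{Z_{xx}^2}{Z_x^2}\ .
\end{equation}
A {\it formal solution} of the hierarchy is a formal power series solution with $Z_x(0)\ne0$. Since the flows commute, there is exactly one for each initial series $f(x)=Z(x,0,0,\dots)$ with $f'(0)\neq0$. Its {\it restriction} is the series $z(p,q)$ obtained by the Miwa substitution \cite{Miwa}
\begin{equation}\label{eq:Miwa}
x_j=\frac{2\,(np^{2j-1}+mq^{2j-1})}{2j-1}\ ,\qquad j=1,2,\dots\ .
\end{equation}
We call a solution $z\in\C[[p,q]]$ of the SPDE {\it regular} if $z_pz_q\neq0$ at the origin. We shall see that for $nm\ne0$ its linear part is a multiple of $np\pm mq$. The SPDE is invariant under $q\mapsto-q$, and we make the upper sign part of the definition.

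In \cite{NHJ} the hierarchy is matched with an infinite family of copies of the SPDE, by an expansion in which $z$ depends on all the times $x_j$. It is also shown there that the similarity solutions give the sixth Painlev\'e equation (PVI). We strengthen both statements by proving the following properties. In the first three, $n$ and $m$ are fixed and nonzero.
\begin{enumerate}
\item Restriction is a bijection from the formal solutions of the hierarchy onto the regular solutions of the single equation (\ref{eq:SPDE}). There are no exceptional parameter values.
\item A regular solution converges if and only if the corresponding solution of the hierarchy is of Segal--Wilson type.
\item The SPDE implies all differential equations satisfied by the restrictions if and only if neither $n$ nor $m$ is an integer.
\item For all $n,m$ the SPDE itself has the Painlev\'e property, in the following strong form: a solution that is meromorphic near two crossing characteristics is meromorphic on their product.
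\end{enumerate}

\section{Properties of the SPDE and of its solutions}

We first set up the two linear problems that are needed, and then prove the four properties in the order listed.

\subsection*{Lax pair}

A traceless matrix with determinant $-n^2/4$ and upper right entry $z_\tau/2$ has the form
\[
A=\frac12\begin{pmatrix}-az_\tau&z_\tau\\ n^2/z_\tau-a^2z_\tau&az_\tau\end{pmatrix}
\]
for some function $a$. Define $B$ in the same way, with $(b,\sg,m)$ in place of $(a,\tau,n)$. The system
\begin{equation}\label{eq:Lax}
\Psi_\tau=\frac{A}{\ld-\tau}\,\Psi\ ,\qquad \Psi_\sg=\frac{B}{\ld-\sg}\,\Psi
\end{equation}
is compatible if and only if $\rho A_\sg=\rho B_\tau=[B,A]$. The upper right entries give the first of the relations
\begin{equation}\label{eq:ab}
a-b=\Delta\ ,\qquad a_\sg=z_\sg\,\frac{K-\Delta^2}{2\rho}\ ,\qquad
b_\tau=z_\tau\,\frac{K+\Delta^2}{2\rho}\ ,
\end{equation}
and the diagonal entries give the other two. The lower left entries then hold automatically, because the determinants are constant. Applying $\pl_\sg\pl_\tau$ to the first relation gives (\ref{eq:SPDE}).

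Conversely, (\ref{eq:ab}) expresses $a_\sg$ and $a_\tau=\Delta_\tau+b_\tau$ through derivatives of $z$, and the SPDE says that the resulting one-form is closed. Thus a holomorphic solution with $\rho z_\sg z_\tau\neq0$ has a Lax pair (\ref{eq:Lax}) on any simply connected domain. Up to a gauge transformation, this is the pair given in \cite{NHJ} for the Regular PDE, which has the same Lagrangian $\mathcal L$.

\subsection*{Restriction of the SKdV Hierarchy}

Let $Z$ be a formal solution, and put $\zeta=1/k$ and $\xi=\sum_jx_jk^{2j-1}$. We use the standard fact \cite{Dickey} that there is a unique formal Baker function $\psi=(1+\psi_1\zeta+\psi_2\zeta^2+\cdots)e^{\xi/2}$, equal to $1$ when all $x_j=0$, such that
\begin{equation}\label{eq:Baker}
\psi_{xx}=\Bigl(\frac{k^2}4-\frac S2\Bigr)\psi\ ,\qquad
\sum_{j\ge1}p^{2j-2}\psi_{x_j}=\frac{R(p)\psi_x-\frac12R(p)_x\psi}{1-k^2p^2}\ .
\end{equation}
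Make the substitution (\ref{eq:Miwa}), keeping for the moment a free shift $x$ in $x_1$. Then $\pl_p=2n\sum_jp^{2j-2}\pl_{x_j}$. With $w=Z_x$, $h=\log w$ and $r=2nR(p)$ we have
\[
z_p=rw\ ,\qquad h_p=r_x+rh_x\ ,\qquad S=h_{xx}-\tfrac12h_x^2\ .
\]
Put $\varphi=w^{1/2}\psi$ and $\chi=2\zeta\varphi_x/w$. The first equation in (\ref{eq:Baker}) becomes $\chi_x=\varphi/(2\zeta w)$. The second equation and its $x$-derivative become
\begin{equation}\label{eq:pLax}
\Phi_p=\frac1{2(\zeta^2-p^2)}\begin{pmatrix}-p^2h_p&\zeta z_p\\ \zeta Y&p^2h_p\end{pmatrix}\Phi\ ,
\qquad \Phi=\begin{pmatrix}\varphi\\ \chi\end{pmatrix}\ ,
\end{equation}
where $Y=(r-2p^2h_{px})/w$. Equation (\ref{eq:R}) takes the form
\begin{equation}\label{eq:Y}
z_pY=4n^2-p^2h_p^2\ .
\end{equation}
The same equations hold with $(q,m,\widetilde Y)$ in place of $(p,n,Y)$. From now on $x=0$. The exponential $e^\xi$ has become
\[
E=\Bigl(\frac{1+kp}{1-kp}\Bigr)^{n}\Bigl(\frac{1+kq}{1-kq}\Bigr)^{m}=\sum_{d\ge0}E_d(p,q)\,k^d\ ,
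\]
where $E_d$ is a homogeneous polynomial of degree $d$.

Let $H={\rm diag}(1,-1)$. The columns $\Phi(\zeta)$ and $H\Phi(-\zeta)$ both solve (\ref{eq:pLax}) and its $q$-analogue. They form a matrix $GE^{H/2}$, where $G$ has entries in $\C[[p,q,\zeta]]$ and $\det G|_{\zeta=0}=-2$. Hence the two equations are compatible. The leading term of the compatibility condition as $\zeta\to\infty$ is $Y_q=\widetilde Y_p$, so $Y=y_p$ and $\widetilde Y=y_q$ for some $y\in\C[[p,q]]$. Now put
\begin{equation}\label{eq:gauge}
\ld=\zeta^2\ ,\qquad \Psi=\bigl(\varphi,\ \zeta\chi-\tfrac12y\varphi\bigr)^T\ .
\end{equation}
By (\ref{eq:Y}), this turns (\ref{eq:pLax}) into the first equation of (\ref{eq:Lax}), with $a=p^2h_p/z_p-y/2$, and likewise for the second. Therefore $z$ solves the SPDE. Its linear part is $2w(0)(np+mq)$, so it is regular when $nm\neq0$.

This is the direction of the correspondence that goes back to \cite{NHJ}. We now turn to the converse.

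\subsection*{Equivalence with SKdV Hierarchy}

\begin{theorem}\label{th:equiv}
Let $nm\ne0$. Every regular solution of the SPDE is the restriction of exactly one formal solution of the SKdV hierarchy.
\end{theorem}

The SPDE is invariant under $z\mapsto\alpha z+\beta$ and under $(p,q)\mapsto(\varepsilon p,\varepsilon q)$. So if $z$ is a power series solution, so is
\[
z^\varepsilon=\varepsilon^{-1}\bigl(z(\varepsilon p,\varepsilon q)-z(0)\bigr)\ .
\]
Setting $\varepsilon=0$ shows that the linear part $\alpha p+\beta q$ is itself a solution when $\alpha\beta\neq0$. For it the SPDE reads $(\beta\pl_p-\alpha\pl_q)(K/\rho)=0$. Since $K/\rho$ is homogeneous of degree zero, it must be constant, and so $m^2/\beta^2=n^2/\alpha^2$. This justifies the convention made in the Introduction.

The hierarchy is also invariant under $Z\mapsto\alpha Z+\beta$. We therefore normalise
\[
f=x+O(x^2)\ ,\qquad z=2(np+mq)+\text{higher terms}\ .
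\]
For $z=2(np+mq)+\eta$ we have, to first order in $\eta$, $\Delta=\rho\eta_{pq}/(4nm)$ and $K/\rho=-1+M/(nm)$, with $M$ as below. The linearised SPDE is thus
\begin{equation}\label{eq:lin}
(\rho\,\eta_{pq})_{pq}=4\,(mM_p-nM_q)\ ,\qquad M=\frac{mp^2\eta_p-nq^2\eta_q}{\rho}\ .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $nm\neq0$ and $d\ge2$. Then $E_d\ne0$, and every homogeneous polynomial solution of (\ref{eq:lin}) of degree $d$ is a multiple of $E_d$.
\end{lemma}

\begin{proof}
Write $\bigl((1+k)/(1-k)\bigr)^n=\sum e_dk^d$, so that $d\,e_d=2ne_{d-1}+(d-2)e_{d-2}$. The coefficients of $p^d$ and $p^{d-1}q$ in $E_d$ are $e_d$ and $2me_{d-1}$. If both vanished, the recursion would lead down to $e_1=2n=0$. Hence $E_d\neq0$.

Let $\eta$ be a solution of degree $d$. We first replace (\ref{eq:lin}) by a polynomial system of second order. By (\ref{eq:lin}), $mM_p-nM_q$ is a polynomial, so it equals $(m\pl_p-n\pl_q)M_0$ for a homogeneous polynomial $M_0$ of degree $d-1$. Then $M-M_0$ is a rational function of $np+mq$ alone, homogeneous of degree $d-1>0$. Hence $M$ is a polynomial. The function $L=(m\eta_p-n\eta_q)/\rho$ satisfies
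\begin{equation}\label{eq:ML}
M=m\eta_p+q^2L=n\eta_q+p^2L\ ,
\end{equation}
so it is a polynomial too. Choose a homogeneous polynomial $\theta$ of degree $d-1$ with $\theta_{pq}=2L$. By (\ref{eq:lin}) and (\ref{eq:ML}), the polynomial $\rho\eta_{pq}-2mp^2\theta_p+2nq^2\theta_q$ is annihilated by $\pl_p\pl_q$. It is therefore a combination of $p^d$ and $q^d$, which we remove by adding multiples of $p^{d-1}$ and $q^{d-1}$ to $\theta$. We obtain
\begin{equation}\label{eq:pair}
\rho\,\eta_{pq}=2mp^2\theta_p-2nq^2\theta_q\ ,\qquad \rho\,\theta_{pq}=2m\eta_p-2n\eta_q\ .
\end{equation}

Next introduce the commuting operators
\[
\nabla_1=(1-p^2)\pl_p-2n\ ,\qquad \nabla_2=(1-q^2)\pl_q-2m\ ,
\]
and put $u=\eta_p+p^2\theta_p$, $v=\eta_q+q^2\theta_q$. The sum of the two equations (\ref{eq:pair}) is $\nabla_2u=\nabla_1v$. Since $\bigl((1+q)/(1-q)\bigr)^m$ is not a polynomial, $\nabla_2$ is injective on $V[q]$ for every vector space $V$. The same holds for $\nabla_1$ on $V[p]$. Taking $V=\C[p]/\nabla_1\C[p]$, we find that $u=\nabla_1g$ for some $g\in\C[p,q]$. Then $\nabla_1(v-\nabla_2g)=0$, and so $v=\nabla_2g$.

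We claim that $\deg g<d$. Otherwise let $g_N$ be the top homogeneous part of $g$, with $N\ge d$. As $u,v$ have degree at most $d$, the terms of degree $N+1$ in $\nabla_1g$ and $\nabla_2g$ give $\pl_pg_N=\pl_qg_N=0$, which is absurd.

Finally, both operators annihilate the series $\sum_jE_j$. So $\tilde g=g-g(0)\sum_jE_j$ has no constant term and satisfies $\nabla_1\tilde g=u$, $\nabla_2\tilde g=v$. Comparing lowest terms, we see that $\tilde g$ has no terms of degree less than $d$, and that its part of degree $d$ has gradient $(\eta_p,\eta_q)$. Since $\deg g<d$, this means that $\eta=-g(0)E_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equiv}]
Give $x_j$ the weight $2j-1$. The hierarchy is weighted homogeneous, and restriction takes weight $d$ to degree $d$. Consider two distinct normalised solutions of the hierarchy. The part of lowest weight, say $d$, of their difference solves the hierarchy linearised at $Z=x$, namely $\eta_{x_j}=\pl_x^{2j-1}\eta$. It is therefore $c\neq0$ times the coefficient of $k^d$ in $e^\xi$. This proves the following statement.
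\begin{quote}
$(*)$ If two normalised initial series differ by $c\,x^d/d!+O(x^{d+1})$, then their restrictions differ by $cE_d$ plus terms of higher degree.
\end{quote}
Since $E_d\neq0$, restriction is injective.

Now let $z$ be a normalised regular solution. Suppose that it agrees with a restriction $\tilde z$ in all degrees less than $d$; for $d=2$ we can take $f=x$. Let $\eta$ be the part of degree $d$ of $z-\tilde z$. Subtract the equations for $z^\varepsilon$ and $\tilde z^\varepsilon$ and take the coefficient of $\varepsilon^{d-1}$. This shows that $\eta$ solves (\ref{eq:lin}), so $\eta=cE_d$ by Lemma \ref{lem:lin}. Adding $c\,x^d/d!$ to $f$ produces, by $(*)$, agreement in degree $d$ as well. Induction gives a series $f$ whose restriction is $z$.
\end{proof}

The hypothesis $nm\ne0$ cannot be dropped, since otherwise the restrictions are independent of $p$ or of $q$.

The theorem also turns the consistency of the family of SPDEs into an existence statement. Given a regular solution, take its $Z$ and add further terms $n_ip_i^{2j-1}$ to the numerator in (\ref{eq:Miwa}). The extra variables are spectators in the derivation of the SPDE given above. Hence every regular solution extends canonically to a common solution of all copies of the SPDE, in any number of variables and with arbitrary further nonzero parameters $n_i$.

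Generating PDEs have since been found for the Boussinesq, KP, Landau--Lifschitz and Krichever--Novikov hierarchies \cite{TN,NPZZ,Nij,NZZ}, and the SPDE has been given a Lagrangian multiform \cite{LN}. In these works the hierarchy is again recovered by expansion, with the higher times present. The same is true of the equivalence between Fay-type identities and the KP hierarchy \cite{TT}. We know of no earlier result that reconstructs the hierarchy from an arbitrary regular solution of the SPDE on the single surface (\ref{eq:Miwa}).

\subsection*{Connection with the Segal--Wilson Grassmannian}

We say that $Z$ is {\it of Segal--Wilson type} if the series $\psi_x/\psi$, evaluated with all $x_j=0$, converges for large $k$. This means that the subspace generated over $\C[k^2]$ by the initial values of $\psi$ and $\psi_x$ defines, after a rescaling of $k$, a point of the Grassmannian of \cite{SW}.

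\begin{theorem}\label{th:conv}
Let $nm\neq0$, and let $z$ be the restriction of $Z$. Then $z$ converges near the origin if and only if $Z$ is of Segal--Wilson type. In that case there is $r_0>0$ such that the restrictions of $Z$ with arbitrary parameters $(n',m')$ form one meromorphic function of $(p,q,n',m')$ on $\{|p|,|q|<r_0\}\times\C^2$.
\end{theorem}

We use the following standard form of Birkhoff factorisation with parameters. Let $\Gamma$ be a finite union of smooth Jordan curves with disjoint closed interiors. Let $\Pi$ be the Cauchy projection of $L^2(\Gamma)$ onto the boundary values of functions that are holomorphic outside $\Gamma$ and vanish at infinity. Its kernel consists of the boundary values of functions holomorphic inside.

\begin{lemma}\label{lem:RH}
Let $J_\omega$ be continuous invertible matrix functions on $\Gamma$, depending holomorphically on a point $\omega$ of a connected complex manifold $\Omega$, with $J_{\omega_0}=I$. For $\omega$ near $\omega_0$ the problem
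\begin{equation}\label{eq:RH}
\Pi\bigl((I+X)J_\omega\bigr)=0\ ,\qquad \Pi X=X
\end{equation}
has a unique solution. It is holomorphic in $\omega$ and extends meromorphically to $\Omega$.
\end{lemma}

\begin{proof}
The operators $X\mapsto\Pi(XJ_\omega)$ on the range of $\Pi$ are Toeplitz operators with continuous invertible symbols, hence Fredholm. At $\omega_0$ we have the identity. A holomorphic family of Fredholm operators on a connected manifold that is invertible at one point has a meromorphic inverse \cite{ZKKP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
We keep the normalisation $w(0)=1$. The ratio
\[
\mu(p,q,\zeta)=\frac\chi\varphi=\frac{2\zeta}{w}\Bigl(\frac{\psi_x}{\psi}+\frac{h_x}2\Bigr)
\]
is a power series with constant term $1$. Thus $Z$ is of Segal--Wilson type if and only if $\mu_0(\zeta)=\mu(0,0,\zeta)$ converges.

{\it Suppose that $z$ converges}, and set $q=0$. There $z_q=2mw$, so $h$ converges, and then $Y$ converges by (\ref{eq:Y}). At $p=0$ we have $z_p=Y=2n$. From (\ref{eq:pLax}),
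\[
2(\zeta^2-p^2)\mu_p=\zeta Y+2p^2h_p\,\mu-\zeta z_p\,\mu^2\ .
\]
Substitute $p=\zeta u$ and $\mu=1+g$. Then $g=\sum_{j\ge1}g_j(u)\zeta^j$, with polynomials $g_j$, and
\begin{equation}\label{eq:g}
\mathcal Tg+ng^2=\zeta\,\mathcal F(u,\zeta,g)\ ,\qquad \mathcal T=(1-u^2)\pl_u+2n\ .
\end{equation}
Here $\mathcal F$ is quadratic in $g$, with coefficients holomorphic for $|u|<3$ and small $\zeta$.

Choose $\epsilon=\pm1$ so that $\epsilon n$ is not a positive integer. The disc $|u-\epsilon|\le3/2$ contains $0$ and $\epsilon$, but not $-\epsilon$. Let $\mathcal B$ be the Banach algebra of functions continuous on this disc and holomorphic inside it, and let $\mathcal B^1$ consist of those whose derivative also lies in $\mathcal B$. The operator $\pl_u:\mathcal B^1\to\mathcal B$ has index $1$, multiplication by $1-u^2$ on $\mathcal B$ has index $-1$, and the inclusion $\mathcal B^1\subset\mathcal B$ is compact. So $\mathcal T:\mathcal B^1\to\mathcal B$ is Fredholm of index zero. It is injective, because the solution $\bigl((1-u)/(1+u)\bigr)^n$ of $\mathcal Tg=0$ is not holomorphic at $u=\epsilon$. Hence $\mathcal T$ is invertible.

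By the implicit function theorem, (\ref{eq:g}) has a solution in $\mathcal B^1$ that is holomorphic in $\zeta$ and vanishes at $\zeta=0$. Equation (\ref{eq:g}) determines $\mathcal Tg_j$ from $g_1,\dots,g_{j-1}$, so the Taylor coefficients of this solution are the polynomials $g_j$. Evaluating at $u=0$, we conclude that $\mu_0$ converges.

{\it Suppose that $\mu_0$ converges.} We now allow arbitrary values of $n,m$, since the derivation of (\ref{eq:pLax}) did not restrict them. The matrix
\[
G_0=G|_{p=q=0}=\begin{pmatrix}1&1\\ \mu_0(\zeta)&-\mu_0(-\zeta)\end{pmatrix}
\]
does not depend on $n,m$, and it is holomorphic and invertible on some disc $|\zeta|\le r_0$. The matrix $I+X=GE^{H/2}G_0^{-1}$ solves (\ref{eq:pLax}) and its $q$-analogue, and equals $I$ at $p=q=0$. By the form of these equations, the Taylor coefficients of $X$ in $p,q$ are polynomials in $1/\zeta$ without constant term, and
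\begin{equation}\label{eq:X12}
X_{12}=\frac{z-z(0)}{2\zeta}+O(\zeta^{-2})\ .
\end{equation}
Put $J=G_0E^{-H/2}G_0^{-1}$. The product $(I+X)J=GG_0^{-1}$ contains no negative powers of $\zeta$. So $X$ is a formal solution of (\ref{eq:RH}) on the circle $|\zeta|=r_0$.

The family $J$ is holomorphic on $\Omega=\{|p|,|q|<r_0\}\times\C^2$ and equals $I$ when $p=q=0$. Written as $X=-\Pi J-\Pi\bigl(X(J-I)\bigr)$, equation (\ref{eq:RH}) determines the Taylor coefficients of $X$ in $p,q$ recursively. Hence the formal solution is the Taylor series of the solution given by Lemma \ref{lem:RH}. In view of (\ref{eq:X12}), $z$ converges and extends meromorphically to $\Omega$.
\end{proof}

Convergence of $f$ is not enough. For example, if $S=x$ initially, then $\psi_x/\psi$ comes from the divergent expansion of the logarithmic derivative of the Airy function. The restriction therefore diverges for all nonzero $n,m$.

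The second half of the proof is the dressing construction of \cite{SW}. The first half shows that it produces every solution of the SPDE that is holomorphic and regular at $p=q=0$. The passage from $(n,m)$ to $(n',m')$ is thus a canonical bijection between such solutions, defined for arbitrary complex changes of the nonzero parameters.

\subsection*{Completeness of the SPDE}

Theorem \ref{th:equiv} concerns the point $p=q=0$. Elsewhere, the natural question is whether the hierarchy imposes further differential equations on $z$. Consider polynomials in $z$, its derivatives, $1/z_p$ and $1/z_q$, with coefficients in $\C(p,q)$. We call such a polynomial a {\it relation} if it vanishes on every restriction.

\begin{theorem}\label{th:compl}
Let $nm\neq0$. The relations form the differential ideal generated by the SPDE if and only if neither $n$ nor $m$ is an integer.
\end{theorem}

\begin{proof}
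The SPDE expresses $z_{ppqq}$ through derivatives of lower order. Modulo the SPDE, every polynomial therefore reduces to one in the {\it free derivatives} $\pl_p^i\pl_q^jz$ with $\min(i,j)\le1$. The reduction is unique, because the free derivatives of a formal solution can be prescribed at will at a general point. We must decide whether there is a nonzero relation among them.

{\it Suppose that $n,m\notin\mathbb Z$.} We first show that the series $\pl_p^i\pl_q^jE$ with $\min(i,j)\le1$ are linearly independent over $\C(p,q)$. We have $\pl_p^i\pl_q^jE=u_iv_jE$, where $u_i=E^{-1}\pl_p^iE$ and $v_j=E^{-1}\pl_q^jE$ are rational in $k$. The only poles of $u_i$ are at $k=\pm1/p$. Both have order exactly $i$, since their leading coefficients are nonzero multiples of $n(n\pm1)\cdots(n\pm(i-1))$. The same holds for $v_j$ at $k=\pm1/q$.

Suppose that $\sum\gamma_{ij}u_iv_j=0$, and let $i$ be the largest first index that occurs. If $i\ge2$, the poles of order $i$ at $k=\pm1/p$ give
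\[
\gamma_{i0}\pm\gamma_{i1}v_1(1/p)=0\ ,
\]
because $v_1=2mk/(1-k^2q^2)$ is odd. Hence $\gamma_{i0}=\gamma_{i1}=0$, a contradiction. In the same way no index $j\geq2$ occurs. The same argument now applies to $i=1$, and it leaves $\gamma_{00}+\gamma_{01}v_1=0$. So all the $\gamma_{ij}$ vanish.

Given a set of $\ell$ free derivatives, we can therefore choose $d_1,\dots,d_\ell$ such that the $\ell\times\ell$ matrix $(\pl_p^i\pl_q^jE_{d_l})$ is nonsingular. Take $f=x+\sum_lc_l\,x^{d_l}/d_l!$. The Taylor coefficients of its restriction are rational functions of $c=(c_1,\dots,c_\ell)$, regular at $c=0$, and
\[
z=E_1+\sum_lc_lE_{d_l}+O(c^2)\ .
\]
Regard the $\ell$ chosen derivatives of $z$ as power series in $c$ over the fraction field of $\C[[p,q]]$. Their Jacobian at $c=0$ is nonzero, so they are algebraically independent over that field. Hence no nonzero polynomial in them vanishes for all $c$.

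{\it Suppose that $N=|n|$ is a positive integer}; the case of $m$ is symmetric. By (\ref{eq:gauge}) and (\ref{eq:Lax}), the power series $\nu=\Psi_2/\Psi_1=\zeta\mu-y/2$ satisfies
\begin{equation}\label{eq:nu}
2(\ld-\tau)\,\nu_\tau=\frac{n^2}{z_\tau}-z_\tau(\nu-a)^2\ .
\end{equation}
Substituting $\zeta=\pm p\,\bigl(1+(\ld-\tau)/p^2\bigr)^{1/2}$ gives two solutions of the form $\sum_{j\geq0}\nu_j(\ld-\tau)^j$, with $\nu_j\in\C[[p,q]][1/p]$. Their leading terms $\pm p\,\mu(p,q,\pm p)-y/2$ are distinct, and both satisfy $z_\tau^2(\nu_0-a)^2=N^2$. So one of them is $\nu_0=a+N/z_\tau$. For this solution (\ref{eq:nu}) gives
\begin{equation}\label{eq:rec}
2(j-N)\,\nu_j=2\,\pl_\tau\nu_{j-1}+z_\tau\sum_{0<i<j}\nu_i\nu_{j-i}\ ,\qquad j\ge1\ ,
\end{equation}
while (\ref{eq:ab}) gives
\[
\pl_\tau\nu_0=\Bigl(\Delta+\frac N{z_\tau}\Bigr)_{\!\tau}+z_\tau\,\frac{K+\Delta^2}{2\rho}\ .
\]
The equations (\ref{eq:rec}) with $j<N$ express $\nu_1,\dots,\nu_{N-1}$ through free derivatives. The equation with $j=N$ is then a relation among free derivatives. It is nonzero, because it contains $\pl_\sg\pl_\tau^{N+1}z$ linearly with a nonzero coefficient.
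\end{proof}

For $n=\pm1$, for instance, the additional relation is the third-order equation
\[
2\rho\,\bigl(\Delta+1/z_\tau\bigr)_\tau+z_\tau\,(K+\Delta^2)=0\ .
\]
It does not follow from the SPDE, and yet by Theorem \ref{th:equiv} every regular solution satisfies it.

\subsection*{Painlev\'e Property and PVI}

We now consider arbitrary complex analytic solutions, for arbitrary $n,m$. A meromorphic solution is understood to have $z_\sg z_\tau\not\equiv0$. The characteristics of the SPDE are the lines on which $\sg$ or $\tau$ is constant.

\begin{theorem}\label{th:cross}
Let $D_1,D_2\subset\C$ be disjoint domains, and let $(\sg_0,\tau_0)\in D_1\times D_2$. Every solution of the SPDE that is meromorphic near the cross $(D_1\times\{\tau_0\})\cup(\{\sg_0\}\times D_2)$ extends to a meromorphic solution on $D_1\times D_2$.
\end{theorem}

\begin{proof}
{\it Suppose first that $D_1,D_2$ are simply connected, and that $z$ is holomorphic with $z_\sg z_\tau\neq0$ along the cross.} Choose a Lax pair (\ref{eq:Lax}) near $(\sg_0,\tau_0)$. The form $da$ is holomorphic along the cross, so $B(\sg,\tau_0)$ and $A(\sg_0,\tau)$ continue holomorphically to $D_1$ and $D_2$. Take arbitrary simply connected domains $\Omega_i\Subset D_i$, with $\sg_0\in\Omega_1$ and $\tau_0\in\Omega_2$, and smooth Jordan curves $\Gamma_i\subset D_i$ enclosing their closures. Define $F_1(\sg;\ld)$ and $F_2(\tau;\ld)$ by
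\[
\pl_\sg F_1=\frac{B(\sg,\tau_0)}{\ld-\sg}\,F_1\ ,\qquad
\pl_\tau F_2=\frac{A(\sg_0,\tau)}{\ld-\tau}\,F_2\ ,\qquad F_1(\sg_0)=F_2(\tau_0)=I\ .
\]
Setting $J=F_i^{-1}$ on $\Gamma_i$ gives a holomorphic family on $\Omega_1\times\Omega_2$, equal to $I$ at $(\sg_0,\tau_0)$.

On a small bidisc $\delta_1\times\delta_2$ about this point, let $\Psi$ be the matrix solution of (\ref{eq:Lax}) with $\Psi(\sg_0,\tau_0)=I$. It is holomorphic for $\ld\notin\bar\delta_1\cup\bar\delta_2$. At infinity $\Psi=I+Q/\ld+O(\ld^{-2})$, where $Q_\tau=A$ and $Q_\sg=B$. Hence
\begin{equation}\label{eq:zQ}
z=z(\sg_0,\tau_0)+2Q_{12}\ .
\end{equation}
The product $\Psi F_2^{-1}$ solves the $\sg$-equation of (\ref{eq:Lax}) and equals $I$ at $\sg=\sg_0$. It therefore extends holomorphically to all $\ld\notin\bar\delta_1$, and in particular to the interior of $\Gamma_2$. Likewise $\Psi F_1^{-1}$ extends to the interior of $\Gamma_1$. Thus $X=\Psi-I$ solves (\ref{eq:RH}) on $\Gamma_1\cup\Gamma_2$. By Lemma \ref{lem:RH} and (\ref{eq:zQ}), $z$ extends meromorphically to $\Omega_1\times\Omega_2$. Exhausting $D_1$ and $D_2$ proves the theorem in this case.

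{\it In the general case} it suffices to treat relatively compact subdomains of $D_1$ and $D_2$. We may thus assume that $z$ is meromorphic on $(D_1\times\delta_2)\cup(\delta_1\times D_2)$, for discs $\delta_1\ni\sg_0$ and $\delta_2\ni\tau_0$. Move the base point within $\delta_1\times\delta_2$ so that $z$ is holomorphic there and $z_\sg z_\tau\ne0$. These conditions then hold on the whole cross, except over discrete sets $\Sigma_i\subset D_i$. The first case extends $z$ to $U_1\times U_2$, for any simply connected domains $U_i\subset D_i\setminus\Sigma_i$ containing the coordinates of the base point.

Fix $U_2$, and a disc $\delta_2'\subset U_2\cap\delta_2$ about $\tau_0$. Each of these extensions equals $z$ on $U_1\times\delta_2'$. By the identity theorem, the extensions for different $U_1$ agree wherever they overlap. So $z$ is meromorphic on
\[
\bigl((D_1\setminus\Sigma_1)\times U_2\bigr)\cup\bigl(D_1\times\delta_2'\bigr)\ .
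\]
We now use Levi's theorem \cite{Siu}. It states that a function meromorphic on the union of (annulus)$\,\times U$ and (disc)$\,\times U'$, where the annulus is a collar of the disc and $U'$ is a nonempty open subset of a domain $U$, extends meromorphically to (disc)$\,\times U$. Applied at each point of $\Sigma_1$, it extends $z$ to $D_1\times U_2$.

These new extensions equal $z$ on $\delta_1\times U_2$. As $U_2$ varies, they therefore define a meromorphic function on $\bigl(D_1\times(D_2\setminus\Sigma_2)\bigr)\cup(\delta_1\times D_2)$. A second application of Levi's theorem completes the proof.
\end{proof}

\begin{cor}
Let $P$ be a point with $\sg\neq\tau$ on a real $C^1$ hypersurface whose complex tangent line at $P$ is not characteristic. Every solution that is meromorphic on one side of the hypersurface extends meromorphically to a neighbourhood of $P$.
\end{cor}

\begin{proof}
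There are affine functions $\sg'$ of $\sg$ and $\tau'$ of $\tau$, vanishing at $P$, in which the given side is ${\rm Re}(\sg'+\tau')<o(|\sg'|+|\tau'|)$. For small $\varepsilon>0$, take the discs $|\sg'+\varepsilon|<3\varepsilon/2$ and $|\tau'+\varepsilon|<3\varepsilon/2$. They are disjoint in the original coordinates. The cross through their centres lies on the given side, and their product contains $P$.
\end{proof}

A smooth complex curve $\{\phi=0\}$ lies in the real hypersurface ${\rm Re}\,\phi=0$. Consequently, away from $\sg=\tau$, no solution has branch points or essential singularities along a non-characteristic curve, and none has a non-characteristic natural boundary. No growth condition on the solution is needed.

The similarity solutions of \cite{NHJ} have the form $z=\sg^\alpha\,\Xi(\tau/\sg)$. The level curves of $\tau/\sg$ are non-characteristic where $\sg\tau\neq0$. By the Corollary, $\Xi$ continues meromorphically along every path avoiding $0,1,\infty$. The classical Painlev\'e property of the PVI transcendents obtained from $\Xi$ in \cite{NHJ} is thus a special case of Theorem \ref{th:cross}.

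The first half of the proof adapts known methods. Joining the linear problems on two characteristics by a Riemann problem goes back to Krichever \cite{Kri}. It has been used for the real Goursat problem of the Ernst equation and its relatives \cite{HE,AG,LM}, which are linked to the SPDE by the work of Tongas, Tsoubelis and Xenitidis \cite{TTX}. Deriving meromorphic continuation from a factorisation problem is the method of Malgrange \cite{Mal} for isomonodromic deformations, and of Domrin \cite{Dom} for evolutionary soliton equations. The Corollary is a nonlinear counterpart of Zerner's theorem \cite{Zer} for linear equations, and its deduction from the cross is of the same kind as his argument. To our knowledge, neither it nor Theorem \ref{th:cross} was known for the SPDE.

\section{Conclusions and Outlook}

The SPDE was proposed as a generating equation for the KdV hierarchy. We have shown that it does more than generate the flows. Any one member of the family with $nm\neq0$ has the same formal solutions as the hierarchy, and its convergent regular solutions are exactly those of Segal--Wilson type. For non-integer parameters it accounts for every differential relation that the hierarchy imposes on the surface (\ref{eq:Miwa}).

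A homogeneous regular solution is linear, so the PVI transcendents lie outside the scope of Theorem \ref{th:equiv}. They are covered by Theorem \ref{th:cross}, which shows that their Painlev\'e property is inherited from the PDE. For the SPDE this is the mechanism envisaged in the ARS hypothesis \cite{ARS}.

We have not treated solutions that are singular at $p=q=0$, such as those with power-like behaviour there. It would be interesting to know which of them admit a description similar to Theorem \ref{th:conv}. It is also natural to ask whether two Miwa variables suffice for the Boussinesq and elliptic systems of \cite{TN,NPZZ,NZZ}. The first step would be an analogue of Lemma \ref{lem:lin}, which we have not proved.

\begin{thebibliography}{99}

\bibitem{ARS} M.J. Ablowitz, A. Ramani and H. Segur, A connection between nonlinear evolution equations and ordinary differential equations of P-type. I, {\it J. Math. Phys.} {\bf 21} (1980) 715--721.

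\bibitem{AG} G.A. Alekseev and J.B. Griffiths, Solving the characteristic initial-value problem for colliding plane gravitational and electromagnetic waves, {\it Phys. Rev. Lett.} {\bf 87} (2001) 221101.

\bibitem{Dickey} L.A. Dickey, {\it Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific, 2003.

\bibitem{Dom} A.V. Domrin, Meromorphic extension of solutions of soliton equations, {\it Izv. Math.} {\bf 74} (2010) 461--480.

\bibitem{HE} I. Hauser and F.J. Ernst, Proof of a generalized Geroch conjecture for the hyperbolic Ernst equation, arXiv:gr-qc/0002049.

\bibitem{Kri} I.M. Krichever, An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation, {\it Dokl. Akad. Nauk SSSR} {\bf 253} (1980) 288--292.

\bibitem{LM} J. Lenells and J. Mauersberger, The hyperbolic Ernst equation in a triangular domain, arXiv:1808.08365.

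\bibitem{LN} S. Lobb and F. Nijhoff, Lagrangian multiforms and multidimensional consistency, {\it J. Phys. A} {\bf 42} (2009) 454013.

\bibitem{Mal} B. Malgrange, Sur les d\'eformations isomonodromiques. I, in {\it Math\'ematique et Physique}, Progr. Math. {\bf 37}, Birkh\"auser, 1983, 401--426.

\bibitem{Miwa} T. Miwa, On Hirota's difference equations, {\it Proc. Japan Acad. A} {\bf 58} (1982) 9--12.

\bibitem{Nij} F.W. Nijhoff, Lagrangian 3-form structure for the Darboux system and the KP hierarchy, {\it Lett. Math. Phys.} {\bf 113} (2023) 27.

\bibitem{NHJ} F. Nijhoff, A. Hone and N. Joshi, On a Schwarzian PDE associated with the KdV hierarchy, {\it Phys. Lett. A} {\bf 267} (2000) 147--156; arXiv:solv-int/9909026.

\bibitem{NPZZ} F. Nijhoff, L. Peng, C. Zhang and D.-j. Zhang, PGL(3)-invariant integrable systems from factorisation of linear differential and difference operators, arXiv:2603.18386.

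\bibitem{NZZ} F. Nijhoff, C. Zhang and D.-j. Zhang, Lagrangian multiforms for the Landau--Lifschitz and Krichever--Novikov hierarchies, arXiv:2612.49856.

\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, {\it Publ. Math. IH\'ES} {\bf 61} (1985) 5--65.

\bibitem{Siu} Y.-T. Siu, {\it Techniques of Extension of Analytic Objects}, Marcel Dekker, 1974.

\bibitem{TT} K. Takasaki and T. Takebe, Integrable hierarchies and dispersionless limit, {\it Rev. Math. Phys.} {\bf 7} (1995) 743--808.

\bibitem{TN} A. Tongas and F. Nijhoff, The Boussinesq integrable system: compatible lattice and continuum structures, {\it Glasgow Math. J.} {\bf 47A} (2005) 205--219.

\bibitem{TTX} A. Tongas, D. Tsoubelis and P. Xenitidis, A family of integrable nonlinear equations of hyperbolic type, {\it J. Math. Phys.} {\bf 42} (2001) 5762--5784; Integrability aspects of a Schwarzian PDE, {\it Phys. Lett. A} {\bf 284} (2001) 266--274.

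\bibitem{ZKKP} M.G. Zaidenberg, S.G. Krein, P.A. Kuchment and A.A. Pankov, Banach bundles and linear operators, {\it Russian Math. Surveys} {\bf 30}:5 (1975) 115--175.

\bibitem{Zer} M. Zerner, Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles, {\it C. R. Acad. Sci. Paris A} {\bf 272} (1971) 1646--1648.

\end{thebibliography}

\end{document}
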